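\documentclass[12pt,reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\mcb}{\mathscr{B}}
\newcommand{\mck}{\mathscr{K}}
\newcommand{\mcd}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Algebra norms on Calkin algebras]{Algebra norms on the Calkin algebras of $L_1$ and of the Lorentz spaces}
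\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the following results about submultiplicative, not necessarily complete, norms on quotients of the algebra $\mcb(X)$ of bounded operators on a Banach space~$X$:
\begin{itemize}
\item the Calkin algebra of every infinite-dimensional $L_1(\mu)$ has a unique algebra norm, which settles the case $p=1$ left open by the theorem of Johnson and Phillips for~$L_p[0,1]$;
\item the quotient of $\mcb(L_1[0,1])$ by the Dunford--Pettis operators has inequivalent algebra norms;
\item the Calkin algebra of a Lorentz space $\Lambda_q(w)$ with non-trivial Boyd indices has a unique algebra norm if and only if $\Lambda_q(w)$ has cotype $\max\{q,2\}$.
\end{itemize}
In particular, for $1<p<\infty$ and $1\le q<\infty$, uniqueness holds for $L_{p,q}[0,1]$ precisely when $p=q$, $q<p<2$ or $2<p<q$. The result for $L_1(\mu)$ comes from a factorization theorem: the map from $\ell_1$ to $L_1[0,1]$ which sends the unit vectors to the Rademacher functions factors through every non-compact operator into $L_1(\mu)$, with a bound that depends only on the essential norm of that operator.
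\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\noindent A submultiplicative norm on a real or complex algebra is called an \emph{algebra norm}. A Banach algebra has a \emph{unique algebra norm} when all of its algebra norms, complete or not, are equivalent.

Classical work of Eidelheit~\cite{E} and B.~E.~Johnson~\cite{BEJ} implies that the algebra $\mcb(X)$ of bounded operators on a Banach space~$X$ has this property whenever $X\cong X\oplus X$. Eidelheit's half of the argument rests on rank-one operators. It therefore says nothing about the \emph{Calkin algebra} $\mcb(X)/\mck(X)$, where $\mck(X)$ is the ideal of compact operators, or about other quotients of~$\mcb(X)$. For these, the answer depends on the geometry of~$X$. The earlier results closest to ours are as follows.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Meyer~\cite{M} established uniqueness for the Calkin algebras of $c_0$ and~$\ell_p$, $1\le p<\infty$. Ware~\cite{W} added many further sequence spaces, among them $\ell_p(\Gamma)$ for uncountable~$\Gamma$ and the spaces of James and Tsirelson.
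\item Johnson and Phillips~\cite{JP} proved uniqueness for the Calkin algebra of $L_p[0,1]$ when $1<p<\infty$, and showed that it fails for some other quotient of $\mcb(L_p[0,1])$ when in addition $p\ne2$. The Calkin algebra of $L_1[0,1]$ is not covered by their theorem, and Cuellar Carrera and Ferenczi \cite[\S1.4]{CF} record this case as apparently open.
\item Arnott and Laustsen~\cite{AL} obtained uniqueness for all quotients of $\mcb(X)$ for several spaces~$X$ whose closed operator ideals are classified. Nasseri~\cite{N} has a positive result for the weak Calkin algebra of the quotient of $L_1[0,1]$ by the span of the Rademacher functions.
\item Calkin algebras with inequivalent algebra norms were found by Astala and Tylli~\cite{AT} and by Tylli~\cite{T}, using spaces built from counterexamples to approximation properties. In~\cite{CF}, inequivalent algebra norms are exhibited on the quotient by the strictly singular operators for the Kalton--Peck space.
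\end{enumerate}

We answer the question for $p=1$, and we show that uniqueness can fail for the Calkin algebras of classical function spaces. To state the results, let $1\le q<\infty$, and let $w\colon(0,1]\to(0,\infty)$ be a \emph{weight}, that is, a non-increasing function with integral~$1$. The \emph{Lorentz space} $\Lambda_q(w)$ consists of the measurable functions $f$ on $[0,1]$ for which
\[ \norm{f}=\Bigl(\int_0^1 f^*(t)^q\,w(t)\,dt\Bigr)^{1/q}<\infty, \]
where $f^*$ is the non-increasing rearrangement of~$|f|$. An operator is \emph{Dunford--Pettis} if it maps weakly null sequences to norm-null sequences. Such operators on~$X$ form a closed ideal~$\mcd(X)$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{main1} The Calkin algebra of every infinite-dimensional space $L_1(\mu)$ has a unique algebra norm.
\item\label{main2} The algebra $\mcb(L_1[0,1])/\mcd(L_1[0,1])$ does not have a unique algebra norm.
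\item\label{main3} Suppose that $\Lambda_q(w)$ has non-trivial Boyd indices. Then its Calkin algebra has a unique algebra norm if and only if $\Lambda_q(w)$ has cotype $\max\{q,2\}$.
\end{enumerate}
\end{theorem}

Clauses \ref{main1} and~\ref{main2} extend both of the results of Johnson and Phillips to $p=1$. Clause~\ref{main3} contains their uniqueness theorem, and leads to a complete answer for the usual two-parameter scale of Lorentz spaces.

\begin{corollary}\label{Lpq}
Let $1<p<\infty$ and $1\le q<\infty$. The Calkin algebra of $L_{p,q}[0,1]$ has a unique algebra norm if and only if
\[ p=q,\qquad q<p<2\qquad\text{or}\qquad 2<p<q. \]
If none of these conditions holds and $p\ne2$, then it has continuum many pairwise inequivalent algebra norms.
\end{corollary}

For instance, uniqueness fails for $L_{3,2}[0,1]$, which is reflexive and has an unconditional basis. We know of no earlier counterexample among rearrangement-invariant function spaces.

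The paper is arranged as follows. Section~\ref{S2} provides one criterion for uniqueness and one source of new algebra norms, and outlines how they yield Theorem~\ref{main}. The factorization theorem for operators into $L_1(\mu)$ occupies Section~\ref{S3}. We prove the first two clauses of Theorem~\ref{main} in Section~\ref{S4} and the third in Section~\ref{S5}, where we also see that the criterion is necessary for the Lorentz spaces in question. Corollary~\ref{Lpq} is deduced in Section~\ref{S6}.

\section{Preliminaries, including a skeleton proof of Theorem~\ref{main}}\label{S2}

\noindent The scalars may be real or complex. Operators are bounded and linear, $B_X$ is the closed unit ball of~$X$, and $(e_n)$ is the unit vector basis of~$\ell_p$. The \emph{essential norm} $\norm{T}_e$ of $T\in\mcb(Y,Z)$ is its distance from the compact operators. Note that
\begin{equation}\label{wnull}
\norm{T}_e\ge\limsup_n\norm{Tx_n}\quad\text{for every weakly null sequence $(x_n)$ in $B_Y$.}
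\end{equation}

Put $[n]=\{1,\ldots,n\}$ and $[0]=\emptyset$. Let $\Delta=\{-1,1\}^{\N}$ with its Haar probability measure, let $r_n$ be the $n^{\text{th}}$ coordinate function, and set $r_S=\prod_{n\in S}r_n$ for finite $S\subseteq\N$. We identify $\Delta$ with $[0,1]$ as a measure space, so that the $r_n$ become the Rademacher functions.

Upper bounds for algebra norms come from the following theorem of~\cite{BEJ}; its real version follows by complexification.

\begin{theorem}[B.~E.~Johnson]\label{BEJ}
If $X\cong X\oplus X$, then all algebra homomorphisms from $\mcb(X)$ to Banach algebras are continuous.
\end{theorem}

Lower bounds will come from factorization. The next definition is a quantitative form, for operators on a single space, of W.~B.~Johnson's notion of a universal non-compact operator~\cite{WBJ}.

\begin{definition}
A non-compact operator $W\in\mcb(X)$ is \emph{uniformly universal} if there is a constant $C$ with the following property. For every non-compact $T\in\mcb(X)$, there are $U,V\in\mcb(X)$ such that $W-UTV$ is compact and $\norm{U}\,\norm{V}\le C/\norm{T}_e$.
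\end{definition}

Johnson and Phillips observed that factorizations of idempotents with norm control bound algebra norms from below; see \cite[Section~2]{AL}. The same computation works when the idempotents are replaced by one fixed non-zero element.

\begin{proposition}\label{criterion}
Suppose that $X\cong X\oplus X$ and that $\mcb(X)$ contains a uniformly universal operator. Then the Calkin algebra of~$X$ has a unique algebra norm.
\end{proposition}

\begin{proof}
Take an algebra norm on $\mcb(X)/\mck(X)$, and write $\nu(T)$ for its value at $T+\mck(X)$. Applying Theorem~\ref{BEJ} to the homomorphism from $\mcb(X)$ into the completion of this normed algebra, we find $K$ such that $\nu(T)\le K\norm{T}$ for all~$T$. Hence $\nu(T)\le K\norm{T}_e$. Let $W$ be uniformly universal with constant~$C$. For non-compact~$T$, we have
\[ 0<\nu(W)=\nu(UTV)\le K^2\norm{U}\,\norm{V}\,\nu(T)\le CK^2\,\nu(T)/\norm{T}_e. \]
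Thus $\nu(T)\ge \nu(W)(CK^2)^{-1}\norm{T}_e$.
\end{proof}

To obtain new algebra norms, we let $\mcb(X)$ act on spaces of operators modulo the compact ones.

\begin{definition}
For Banach spaces $E$, $F$ and $X$ and for $T\in\mcb(X)$, set
\begin{align*}
\lambda_E(T)&=\sup\{\norm{TB}_e : B\in\mcb(E,X),\ \norm{B}\le1\},\\
\rho_F(T)&=\sup\{\norm{AT}_e : A\in\mcb(X,F),\ \norm{A}\le1\}.
\end{align*}
\end{definition}

\begin{lemma}\label{seminorms}
Both $\lambda_E$ and $\rho_F$ are submultiplicative seminorms on $\mcb(X)$ which are dominated by $\norm{\,\cdot\,}_e$. Each of them therefore induces an algebra norm on the quotient of $\mcb(X)$ by its kernel, which is a closed ideal.
\end{lemma}

\begin{proof}
Only submultiplicativity needs comment. A compact perturbation of $A$ does not change $\norm{AT}_e$, so $\norm{AT}_e\le\norm{A}_e\,\rho_F(T)$. It follows that
\[ \norm{AST}_e\le\norm{AS}_e\,\rho_F(T)\le\norm{A}\,\rho_F(S)\rho_F(T). \]
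The argument for $\lambda_E$ is symmetric.
\end{proof}

\begin{proof}[Skeleton proof of Theorem~{\normalfont\ref{main}}]
For~\ref{main1}, the purely atomic case is known. In the other case we produce a uniformly universal operator from the map $e_n\mapsto r_n$ and apply Proposition~\ref{criterion}. For~\ref{main2}, we show that the kernel of $\lambda_{\ell_2}$ is the Dunford--Pettis ideal and that $\lambda_{\ell_2}$ is not equivalent to the quotient norm. Clause~\ref{main3} uses both tools. The cotype condition supplies a uniformly universal operator. Conversely, $\rho_{L_q}$ always induces a norm on the Calkin algebra, and testing it on independent random variables shows that it is equivalent to the essential norm only if the cotype condition holds.
\end{proof}

Both of our factorization results start from the following lemma. The first step of its proof is the familiar comparison of the essential norm with the measure of non-compactness; see~\cite{LS}.

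\begin{lemma}\label{codim}
Let $Z$ be a Banach space whose identity operator is the pointwise limit of a net of finite-rank contractions. Let $T\in\mcb(Y,Z)$ and $0<\delta<\norm{T}_e/8$. Then, for all closed subspaces $M\subseteq Y$ and $N\subseteq Z^*$ of finite codimension, there are $x\in B_M$ and $g\in B_N$ with $\langle Tx,g\rangle=\delta$.
\end{lemma}

\begin{proof}
Fix $\theta$ with $4\delta<\theta<\norm{T}_e/2$. We claim that for each finite-dimensional subspace $G$ of~$Z$, there is $x\in B_Y$ with $\operatorname{dist}(Tx,G)>\theta$. Suppose not. Then each $Tx$ with $x\in B_Y$ lies within $\theta$ of a vector in $G$ of norm at most $\norm{T}+\theta$. Given $\eta>0$, choose a finite-rank contraction $P$ on $Z$ with $\norm{(I-P)|_G}\le\eta$. We obtain
\[ \norm{T}_e\le\norm{(I-P)T}\le2\theta+\eta(\norm{T}+\theta), \]
which is false for small~$\eta$.

The claim and the Hahn--Banach Theorem allow us to choose recursively $x_n\in B_Y$ and $h_n\in B_{Z^*}$ such that $\langle Tx_n,h_n\rangle=\theta$ and $\langle Tx_j,h_n\rangle=0$ for $j<n$. After passing to a subsequence, we may suppose that $(x_n+M)$ and $(h_n+N)$ converge in the finite-dimensional quotients $Y/M$ and $Z^*/N$. The vectors
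\[ x_n'=\tfrac12(x_{n+1}-x_n)\in B_Y\qquad\text{and}\qquad h_n'=\tfrac12(h_{n+1}-h_{n+2})\in B_{Z^*} \]
satisfy $\langle Tx_n',h_n'\rangle=\theta/4>\delta$, and their distances from $B_M$ and~$B_N$, respectively, tend to~$0$. Hence $|\langle Tx,g\rangle|>\delta$ for some $x\in B_M$ and $g\in B_N$. Multiplying $x$ by a suitable scalar completes the proof.
\end{proof}

\section{A quantitative factorization result for operators into $L_1(\mu)$}\label{S3}

\noindent Define $J\in\mcb(\ell_1,L_1(\Delta))$ by $Je_n=r_n$ for $n\in\N$. This operator is not compact, because $\norm{r_m-r_n}_1=1$ for $m\ne n$. Operators which send the basis of $\ell_1$ to a set of characters are also the source of the ideals of $\mcb(L_1[0,1])$ constructed in~\cite{JPS}. This section is devoted to the following result.

\begin{theorem}\label{L1fact}
Let $Y$ be a Banach space, $\mu$ a measure and $T\in\mcb(Y,L_1(\mu))$ a non-compact operator. Then there are $V\in\mcb(\ell_1,Y)$ and $U\in\mcb(L_1(\mu),L_1(\Delta))$ such that
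\[ UTV=J\qquad\text{and}\qquad\norm{U}\,\norm{V}\le\frac{18}{\norm{T}_e}. \]
\end{theorem}

We use the representation theorem of Kakutani and Maharam; see \cite[\S\S14--15]{L}. It states that $L_1(\mu)$ is isometric to an $\ell_1$-sum
\begin{equation}\label{Maharam}
\ell_1(\Gamma)\oplus_1\Bigl(\bigoplus_{\alpha\in A}L_1(\{-1,1\}^{\kappa_\alpha})\Bigr)_{\ell_1},
\end{equation}
where the cardinals $\kappa_\alpha$ are infinite and the sets $\Gamma$ and $A$ may be empty. We may therefore suppose that $L_1(\mu)^*=L_\infty(\mu)$. Averaging over finite families of disjoint sets of finite measure shows that $Z=L_1(\mu)$ satisfies the hypothesis of Lemma~\ref{codim}.

The main difficulty is to construct~$U$. It cannot in general be obtained by passing through~$\ell_2$, as is possible for $L_p$ with $1<p\le2$, because every operator from $L_1(\mu)$ to $\ell_2$ is Dunford--Pettis. We use the classical device of Riesz products instead. Given functions $g_n$, we write $g_S=\prod_{n\in S}g_n$, with $g_\emptyset=1$.

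\begin{lemma}\label{Riesz}
Let $(g_n)$ be a sequence of real-valued functions in $B_{L_\infty(\mu)}$. There is a contraction $R\colon L_1(\mu)\to L_1(\Delta)$ such that
\[ Rf=\sum_{S}\langle f,g_S\rangle\,r_S \]
for each $f\in L_1(\mu)$ for which only finitely many of the numbers $\langle f,g_S\rangle$, $S\subseteq\N$ finite, are non-zero.
\end{lemma}

\begin{proof}
For $f\in L_1(\mu)$ and $n\in\N$, set
\[ R_nf=\int f(\omega)\prod_{j=1}^n\bigl(1+g_j(\omega)r_j\bigr)\,d\mu(\omega)=\sum_{S\subseteq[n]}\langle f,g_S\rangle\,r_S. \]
For fixed $\omega$, the product is non-negative and has integral $1$ over~$\Delta$, so $\norm{R_nf}_1\le\norm{f}_1$. Thus $(R_nf)$ is an $L_1$-bounded martingale, and it converges almost everywhere by Doob's theorem. Let $Rf$ be its limit. Then $R$ is linear, it is a contraction by Fatou's Lemma, and it has the stated property.
\end{proof}

We want $R$ to send a vector $y_k$ in the range of $T$ close to a multiple of~$r_k$. The troublesome coefficients are $\langle y_k,g_kg_S\rangle$ for $\emptyset\ne S\subseteq[k-1]$, since they involve $y_k$ and $g_k$ simultaneously. We control them by fixing in advance a weak* cluster point $H$ of all the candidate products $y_kg_k$, and then choosing the functions $g_S$ in its kernel.

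\begin{lemma}\label{selection}
Let $T\in\mcb(Y,L_1(\mu))$ with $\norm{T}_e=1$, and put $\delta=1/17$. There are vectors $x_k\in B_Y$ and real-valued functions $g_k\in B_{L_\infty(\mu)}$, $k\in\N$, such that the following hold for all $k\in\N$ and all finite $S\subseteq\N\colon$
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{sel1} $\langle Tx_k,g_k\rangle=\delta;$
\item\label{sel2} $\langle Tx_k,g_S\rangle=0$ if $S=\emptyset$ or $\max S\ne k;$
\item\label{sel3} $|\langle Tx_k,g_S\rangle|\le\delta^24^{-k}$ if $\max S=k$ and $S\ne\{k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb{I}$ be the set of pairs $(M,N)$ of closed, finite-codimensional subspaces $M\subseteq Y$ and $N\subseteq L_\infty(\mu)$ such that $N$ is closed under complex conjugation. It is directed by reverse inclusion. Take $i=(M,N)\in\mathbb{I}$. Since $2\delta<1/8$, Lemma~\ref{codim} gives $x\in B_M$ and $g\in B_N$ with $\langle Tx,g\rangle=2\delta$. The real and imaginary parts of $g$ belong to~$B_N$, and the pairing of $Tx$ with one of them has modulus at least~$\delta$. After multiplying $x$ by a scalar, we thus have
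\[ \widetilde{x}_i\in B_M\quad\text{and a real-valued}\quad\widetilde{g}_i\in B_N\quad\text{with}\quad\langle T\widetilde{x}_i,\widetilde{g}_i\rangle=\delta. \]
The net of products $((T\widetilde{x}_i)\widetilde{g}_i)_{i\in\mathbb{I}}$ is bounded in $L_1(\mu)\subseteq L_\infty(\mu)^*$. Let $H\in L_\infty(\mu)^*$ be one of its weak* cluster points.

We choose the pairs $(x_k,g_k)$ recursively among the pairs $(\widetilde{x}_i,\widetilde{g}_i)$, so that \ref{sel1} is automatic. We require that, for all $S\subseteq[k-1]$ and $j<k$,
\begin{gather}
\langle Tx_k,g_S\rangle=0,\qquad\langle Tx_j,g_Sg_k\rangle=0,\qquad H(g_Sg_k)=0,\label{linear}\\
|\langle Tx_k,g_Sg_k\rangle-H(g_S)|\le\delta^24^{-k}.\label{cluster}
\end{gather}
Suppose that the first $k-1$ pairs have been chosen. Then \eqref{linear} consists of finitely many continuous, homogeneous linear conditions, each on $x_k$ alone or on $g_k$ alone. Hence there is $i_0\in\mathbb{I}$ such that $(\widetilde{x}_i,\widetilde{g}_i)$ satisfies them for every $i\ge i_0$. Condition~\eqref{cluster} asks that $(Tx_k)g_k$ should lie in a certain weak* neighbourhood of~$H$, and so it is satisfied for some $i\ge i_0$. This completes the recursion.

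The first identity in~\eqref{linear} gives \ref{sel2} when $S\subseteq[k-1]$. The second, used at stage $\max S$, gives \ref{sel2} when $\max S>k$. The third shows that $H(g_S)=0$ for every non-empty finite set~$S$, and therefore \eqref{cluster} gives~\ref{sel3}.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{L1fact}}]
We may suppose that $\norm{T}_e=1$. Take $\delta$, $(x_k)$ and $(g_k)$ from Lemma~\ref{selection}, and let $R$ be the contraction that Lemma~\ref{Riesz} associates with~$(g_k)$. Fewer than $2^k$ sets $S$ have maximum~$k$, so
\[ RTx_k=\delta r_k+z_k,\qquad\text{where}\qquad\norm{z_k}_1\le\delta^22^{-k}. \]
Define $V$ by $Ve_k=x_k$, and define $U$ by
\[ Uf=\frac1\delta Rf-\frac1{\delta^2}\sum_{j=1}^\infty\langle f,g_j\rangle z_j\qquad(f\in L_1(\mu)). \]
Then $\norm{V}\le1$ and $\norm{U}\le\delta^{-1}+1=18$. Since $\langle Tx_k,g_j\rangle$ equals $\delta$ for $j=k$ and $0$ otherwise, we have $UTVe_k=r_k$ for every~$k$.
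\end{proof}

\section{The proofs of Theorem~\ref{main}\ref{main1} and~\ref{main2}}\label{S4}

\begin{proof}[Proof of Theorem~{\normalfont\ref{main}\ref{main1}}]
Represent $X=L_1(\mu)$ as in~\eqref{Maharam}. If $A$ is empty, then $X=\ell_1(\Gamma)$, and the result is due to Meyer~\cite{M} for countable $\Gamma$ and to Ware \cite[Section~6]{W} for uncountable~$\Gamma$.

Suppose that $A$ is non-empty. Then there are an isometric embedding $\iota\colon L_1(\Delta)\to X$ and a surjection $Q\in\mcb(X,\ell_1)$. Moreover $X\cong X\oplus X$. Indeed, each space $L_1(\{-1,1\}^{\kappa_\alpha})$ is isometric to the $\ell_1$-sum of two copies of itself, the same is true of $\ell_1(\Gamma)$ for infinite~$\Gamma$, and for finite~$\Gamma$ the summand $\ell_1(\Gamma)$ is absorbed by a complemented copy of~$\ell_1$.

The operator $W=\iota JQ$ is not compact. For non-compact $T\in\mcb(X)$, Theorem~\ref{L1fact} gives
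\[ W=(\iota U)T(VQ),\qquad\text{where}\qquad\norm{\iota U}\,\norm{VQ}\le18\norm{Q}/\norm{T}_e. \]
So $W$ is uniformly universal, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{remark}
This $W$ is weakly compact, and the product of two weakly compact operators on $L_1(\mu)$ is compact. Thus no non-zero idempotent of the Calkin algebra factors through the coset of~$W$, and the theorem could not have been proved by factoring idempotents.
\end{remark}

For the rest of this section, $L_p$ means $L_p(\Delta)$. For $0<\epsilon<1$, let $T_\epsilon\in\mcb(L_1)$ be convolution by the probability measure $\prod_n(1+\epsilon r_n)$, so that $T_\epsilon r_S=\epsilon^{|S|}r_S$. These are Rosenthal's biased-coin operators~\cite{R2}. By Lemma~\ref{seminorms}, the next result implies Theorem~\ref{main}\ref{main2}.

\begin{theorem}
The kernel of the seminorm $\lambda_{\ell_2}$ on $\mcb(L_1)$ is $\mcd(L_1)$, and there is a constant $K$ such that
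\[ \lambda_{\ell_2}(T_\epsilon)\le K\epsilon\qquad\text{and}\qquad\norm{T_\epsilon+\mcd(L_1)}=1\qquad(0<\epsilon<1). \]
\end{theorem}

\begin{proof}
If $T$ is Dunford--Pettis, then $TB$ is compact for every $B\in\mcb(\ell_2,L_1)$ because $\ell_2$ is reflexive. Conversely, suppose that $\lambda_{\ell_2}(T)=0$. Then the restriction of $T$ to $L_2\cong\ell_2$ is compact. A weakly null sequence in $L_1$ is uniformly integrable, so for each $\eta>0$ it lies within distance $\eta$ of a multiple of~$B_{L_2}$. Its image under $T$ is therefore relatively compact, and hence norm-null. This identifies the kernel.

For the upper estimate we use Maurey's factorization theorem; see \cite[Section~7.1]{AK}. It provides a constant $K$ such that each contraction $B\colon\ell_2\to L_1$ can be written as $B=M_hB_0$, where $B_0\in\mcb(\ell_2,L_2)$ has norm at most~$K$, $\norm{h}_2\le1$, and $M_h\colon L_2\to L_1$ is multiplication by~$h$. Let $E_n$ be the conditional expectation onto the functions of $r_1,\ldots,r_n$, and put $h_n=E_nh$. Write $T_\epsilon=T'T''$, where $T'$ and $T''$ are the convolutions by $\prod_{j\le n}(1+\epsilon r_j)$ and $\prod_{j>n}(1+\epsilon r_j)$, respectively. Since $T''$ commutes with multiplication by~$h_n$, we have
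\[ T_\epsilon B=T_\epsilon M_{h-h_n}B_0+T_\epsilon M_{h_n}E_nB_0+T'M_{h_n}T''(I-E_n)B_0. \]
The first term has norm at most $K\norm{h-h_n}_2$, and the second has finite rank. The third has norm at most $K\epsilon$, because $T''(I-E_n)$ has norm $\epsilon$ on~$L_2$. Letting $n\to\infty$, we obtain $\norm{T_\epsilon B}_e\le K\epsilon$.

It remains to compute the quotient norm, which is clearly at most~$1$. Fix $m\in\N$, let $A_k=\{km+1,\ldots,km+m\}$, and set
\[ f_k=\frac12\Bigl(\prod_{j\in A_k}(1+r_j)-\prod_{j\in A_k}(1-r_j)\Bigr)\qquad(k\in\N). \]
These functions have norm $1$ in~$L_1$. They are orthogonal and uniformly bounded, so they are weakly null. The function $T_\epsilon f_k$ is given by the same formula with $\epsilon r_j$ in place of~$r_j$, and its norm $a_m$ does not depend on~$k$. Integrating it against the sign of $\sum_{j\in A_k}r_j$ and using the weak law of large numbers, we see that $a_m\to1$ as $m\to\infty$. For $D\in\mcd(L_1)$, we have
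\[ \norm{T_\epsilon-D}\ge\lim_k\norm{(T_\epsilon-D)f_k}_1=a_m\qquad(m\in\N). \]
Hence $\norm{T_\epsilon-D}\ge1$.
\end{proof}

\section{The proof of Theorem~\ref{main}\ref{main3}}\label{S5}

\noindent In this section $L_p$ means $L_p[0,1]$, and $X=\Lambda_q(w)$ is a Lorentz space with non-trivial Boyd indices. The latter means that there are $c,\gamma>0$ such that the dilation $f(t)\mapsto f(t/\tau)$, with $f$ extended by~$0$, has norm at most $c\tau^\gamma$ on $X$ for $\tau\le1$ and at most $c\tau^{1-\gamma}$ for $\tau\ge1$. Set
\[ \phi(t)=\norm{\one_{[0,t]}}_X=\Bigl(\int_0^tw\Bigr)^{1/q}\qquad(0\le t\le1). \]
Then
\begin{equation}\label{Boyd}
\phi(\tau t)\le c\tau^\gamma\phi(t)\qquad(0<\tau,t\le1).
\end{equation}
We shall prove the following more precise form of Theorem~\ref{main}\ref{main3}.

\begin{theorem}\label{Lorentz}
The following conditions are equivalent for $X=\Lambda_q(w)\colon$
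\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{La} The Calkin algebra of $X$ has a unique algebra norm.
\item\label{Lb} The seminorm $\rho_{L_q}$ is equivalent to $\norm{\,\cdot\,}_e$ on $\mcb(X)$.
\item\label{Lc} Either $q\ge2$ and $w$ is bounded, or $q<2$ and there are $p\in(q,2)$ and $C>0$ with
\begin{equation}\label{index}
\phi(\tau t)\le C\tau^{1/p}\phi(t)\qquad(0<\tau,t\le1).
\end{equation}
\item\label{Ld} $X$ has cotype $\max\{q,2\}$.
\item\label{Le} $\mcb(X)$ contains a uniformly universal operator.
\end{enumerate}
\end{theorem}

The relation between \ref{Lc} and~\ref{Ld} belongs to the known theory of concavity in Lorentz spaces; see~\cite{KM}. We include the short argument that we need. The following standard facts will be used. They are stated in the references for real scalars and pass to complexifications.
\begin{enumerate}[label={\normalfont(L\arabic*)}]
\item\label{F1} $X$ is a separable, $q$-convex, rearrangement-invariant space with $X\cong X\oplus X$. It is contained in~$L_q$, and also in $L_u$ for some $u>1$. The Haar system is a monotone, unconditional basis of~$X$. See \cite[Sections 2.a--2.c]{LT}.
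\item\label{F2} Every normalized, disjoint sequence in $X$ has a subsequence which is equivalent to the unit vector basis of $\ell_q$ and spans a complemented subspace \cite[Theorem~5.1]{FJT}.
\item\label{F3} A Banach lattice with a lower $p$-estimate for some $p<2$ has cotype~$2$. A $q$-convex Banach lattice with finite cotype has type $\min\{q,2\}$. See \cite[Section~1.f]{LT}.
\end{enumerate}

Fix a finite number $v>\max\{2,1/\gamma\}$. For a function $h$ supported on $[0,\beta]$, where $0<\beta\le1$, write $[h]_p=\beta^{-1/p}\norm{h}_p$ for its $L_p$-norm with respect to normalized measure on $[0,\beta]$. Since $h^*(t)\le(\beta/t)^{1/v}[h]_v$, we have
\[ h^*\le[h]_v\sum_{j=0}^\infty2^{(j+1)/v}\one_{[0,2^{-j}\beta]}. \]
Together with~\eqref{Boyd}, this gives a constant $C_0$, independent of $\beta$ and~$h$, such that
\begin{equation}\label{local}
\norm{h}_X\le C_0\,\phi(\beta)\,[h]_v.
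\end{equation}
In particular $L_v\subseteq X$. By \ref{F1} and Khintchine's inequality, the formula $Qf=(\int fr_n)_{n\in\N}$ defines an operator $Q\in\mcb(X,\ell_2)$, and $a\mapsto\sum a_nr_n$ is a bounded right inverse of it. Thus $X$ contains a complemented copy of~$\ell_2$, and $(r_n)$ is a weakly null sequence of unit vectors in~$X$.

\subsection*{The factorization} The implication \ref{Ld}$\Rightarrow$\ref{Le} rests on a gliding-hump argument. Block sequences are put to similar use in~\cite{W}.

\begin{proposition}\label{blocks}
Let $Z$ be a Banach space of type $r$ and cotype~$s$, where $1\le r\le2\le s<\infty$, and suppose that $Z$ has a monotone, unconditional basis. Let $I_{r,s}\colon\ell_r\to\ell_s$ be the formal inclusion. There is a constant $C$ such that, for each non-compact $T\in\mcb(Z)$, there are $V\in\mcb(\ell_r,Z)$ and $U\in\mcb(Z,\ell_s)$ for which $I_{r,s}-UTV$ is compact and $\norm{U}\,\norm{V}\le C/\norm{T}_e$.
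\end{proposition}

\begin{proof}
By the hypotheses, there is $K$ such that every finite block sequence $(z_n)$ satisfies
\[ K^{-1}\Bigl(\sum\norm{z_n}^s\Bigr)^{1/s}\le\Bigl\lVert\sum z_n\Bigr\rVert\le K\Bigl(\sum\norm{z_n}^r\Bigr)^{1/r}. \]
Let $P_m$ be the basis projections, with $P_0=0$, and suppose that $\norm{T}_e=1$. We choose recursively $x_n\in B_Z$, $g_n\in B_{Z^*}$ and integers $0=m_0<m_1<\cdots$, writing $R_n=P_{m_n}-P_{m_{n-1}}$. At stage~$n$, Lemma~\ref{codim} provides $x_n$ and $g_n$ with $\langle Tx_n,g_n\rangle=1/9$ and
\[ P_{m_{n-1}}x_n=0,\quad P_{m_{n-1}}^*g_n=0,\quad\langle R_jTx_n,g_j\rangle=0,\quad\langle Tx_j,g_n\rangle=0\qquad(j<n). \]
We then take $m_n$ so large that $\norm{x_n-R_nx_n}\le2^{-n}$ and $\norm{(I-P_{m_n})Tx_j}\le4^{-n}$ for all $j\le n$.

Define $Ve_n=x_n$ and $Uz=9(\langle R_nz,g_n\rangle)_{n\in\N}$. As $\norm{R_nx_n}=\norm{P_{m_n}x_n}\le1$, the block estimates give $\norm{V}\le K+1$ and $\norm{U}\le9K$. The $n^{\text{th}}$ coordinate of $UTx_j$ vanishes for $n<j$. For $n\ge j$ it equals $9\langle P_{m_n}Tx_j,g_n\rangle$, which is within $9\cdot4^{-n}$ of the $n^{\text{th}}$ coordinate of~$e_j$. Hence $\sum_j\norm{UTVe_j-e_j}<\infty$, so $UTV-I_{r,s}$ is compact.
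\end{proof}

\subsection*{The competing norms} We now turn to the ingredients of \ref{La}$\Rightarrow$\ref{Lb}$\Rightarrow$\ref{Lc}.

\begin{lemma}\label{faithful}
Suppose that $q\le u<\infty$ and $X\subseteq L_u$. Then $\rho_{L_u}$ induces an algebra norm on the Calkin algebra of~$X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{seminorms}, it suffices to find, for each non-compact $T\in\mcb(X)$, an operator $A\in\mcb(X,L_u)$ such that $AT$ is not compact. We are done if the inclusion map of $X$ into $L_u$ has this property, so suppose that it does not.

Choose $x_n\in B_X$ such that $\inf_{m\ne n}\norm{Tx_m-Tx_n}_X>0$ and $(Tx_n)$ converges in~$L_u$. The functions $z_n=T(x_{2n}-x_{2n-1})$ are bounded away from $0$ in $X$ and tend to $0$ in measure. The norm of $X$ is order continuous, so the Kadec--Pe\l czy\'nski disjointification argument \cite[Section~1.c]{LT} gives, after passing to a subsequence, a disjoint sequence $(d_n)$ with $\norm{z_n-d_n}_X\to0$. By~\ref{F2}, after passing to a further subsequence, there is $A_0\in\mcb(X,\ell_q)$ with $A_0d_n=e_n$ for all~$n$. Let $A$ be $A_0$ followed by the formal inclusion of $\ell_q$ into $\ell_u$ and an isometric embedding of $\ell_u$ into~$L_u$. Then $(Az_n)$ has no convergent subsequence, so $AT$ is not compact.
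\end{proof}

We test these norms with the help of Rosenthal's inequality~\cite{R1}. It states that independent, symmetric random variables $\xi_n\in L_v$ satisfy
\begin{equation}\label{Ros}
\Bigl\lVert\sum\xi_n\Bigr\rVert_v\le C_v\Bigl(\Bigl(\sum\norm{\xi_n}_v^v\Bigr)^{1/v}+\Bigl(\sum\norm{\xi_n}_2^2\Bigr)^{1/2}\Bigr).
\end{equation}

\begin{lemma}\label{test}
Let $0<\beta\le1$, and let $f$ be a bounded, measurable function supported on $[0,\beta]$. There is an operator $T_f\in\mcb(X)$ with $\norm{T_f}_e\ge\norm{f}_X$ which has the following property. Whenever $q\le u<\infty$ and $X\subseteq L_u$, we have
\begin{equation}\label{testeq}
C^{-1}\norm{f}_u\le\rho_{L_u}(T_f)\le C\phi(\beta)\,N^{-1/\max\{u,2\}}\bigl(N^{1/v}[f]_v+N^{1/2}[f]_2\bigr)\qquad(N\in\N),
\end{equation}
where $C$ depends only on $X$, $v$ and~$u$.
\end{lemma}

\begin{proof}
Regard $[0,\beta]$ with normalized measure as a probability space. Choose independent, symmetric random variables $\xi_n$ on it such that each $|\xi_n|$ has the same distribution as~$|f|$, and extend them by $0$ to $[0,1]$. By \eqref{local} and~\eqref{Ros}, the formula $Ba=\sum a_n\xi_n$ defines an operator $B\in\mcb(\ell_2,X)$ which satisfies
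\begin{equation}\label{Bestimate}
\norm{Ba}_X\le C_0C_v\,\phi(\beta)\bigl([f]_v\norm{a}_v+[f]_2\norm{a}_2\bigr)\qquad(a\in\ell_2).
\end{equation}
Set $T_f=BQ$. Then $T_fr_n=\xi_n$, so $\norm{T_f}_e\ge\norm{f}_X$ by~\eqref{wnull}. Applying \eqref{wnull} to $T_f$ followed by the inclusion of $X$ into $L_u$, we obtain the lower bound in~\eqref{testeq}.

For the upper bound, let $A\in\mcb(X,L_u)$ be a contraction, and suppose that $0<\theta<\norm{AB}_e$. The restriction of $AB$ to the vectors vanishing on any given finite set has norm greater than~$\theta$. So there are disjointly and finitely supported unit vectors $b_1,\ldots,b_N\in\ell_2$ with $\norm{ABb_k}>\theta$ for each~$k$. Since $L_u$ has cotype $\max\{u,2\}$, with constant $K_u$ say, there are signs for which $a=\sum_{k=1}^N\pm b_k$ satisfies
\[ \theta N^{1/\max\{u,2\}}\le K_u\norm{ABa}_u\le K_u\norm{Ba}_X. \]
Now $\norm{a}_2=N^{1/2}$ and $\norm{a}_v\le N^{1/v}$. Substituting these into~\eqref{Bestimate} and using $\norm{AT_f}_e\le\norm{AB}_e\norm{Q}$ completes the proof.
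\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{Lorentz}}]
The implication \ref{Le}$\Rightarrow$\ref{La} is Proposition~\ref{criterion}, and \ref{La}$\Rightarrow$\ref{Lb} follows from Lemma~\ref{faithful} with $u=q$.\smallskip

\ref{Lb}$\Rightarrow$\ref{Lc}. By Lemma~\ref{test}, there is a constant $C_1$ such that
\begin{equation}\label{necessary}
\norm{f}_X\le C_1\phi(\beta)\,N^{-1/\max\{q,2\}}\bigl(N^{1/v}[f]_v+N^{1/2}[f]_2\bigr)
\end{equation}
for all $N\in\N$, all $\beta\in(0,1]$ and all bounded $f$ supported on $[0,\beta]$.

\textbf{Case 1.} Suppose that $q\ge2$. Taking $\beta=1$ and $f=\one_{[0,1/N]}$, we obtain $\phi(1/N)\le2C_1N^{-1/q}$. Therefore $w(1/N)\le N\phi(1/N)^q\le(2C_1)^q$ for every~$N$, so $w$ is bounded.

\textbf{Case 2.} Suppose that $q<2$, and put $\psi(t)=t^{-1/2}\phi(t)$. Letting $N\to\infty$ in~\eqref{necessary}, we find that
\begin{equation}\label{L2}
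\norm{f}_X\le C_1\psi(\beta)\norm{f}_2
\end{equation}
for bounded $f$ supported on $[0,\beta]$. For indicator functions, this says that
\begin{equation}\label{quasi}
\psi(t)\le C_1\psi(\beta)\qquad(0<t\le\beta\le1).
\end{equation}
By~\eqref{Boyd}, we can choose $\kappa\in(0,1)$ with $\phi(\kappa t)^q\le\frac12\phi(t)^q$ for all $t\in(0,1]$. Given $\beta$ and $n\in\N$, put $t_j=\kappa^j\beta$ and
\[ f=\sum_{j=0}^{n-1}t_j^{-1/2}\one_{(t_{j+1},t_j]}. \]
Then $\norm{f}_2\le n^{1/2}$. On the other hand, the Hardy--Littlewood inequality and~\eqref{quasi} give
\[ \norm{f}_X^q\ge\int_0^1|f|^qw\ge\frac12\sum_{j=0}^{n-1}\psi(t_j)^q\ge\frac n2\Bigl(\frac{\psi(t_n)}{C_1}\Bigr)^q. \]
Comparing this with~\eqref{L2}, we obtain
\[ \psi(\kappa^n\beta)\le2^{1/q}C_1^2\,n^{1/2-1/q}\psi(\beta). \]
Since $q<2$, we can fix $n$ such that $\sigma=\kappa^n$ satisfies $\psi(\sigma\beta)\le\frac12\psi(\beta)$ for every $\beta\in(0,1]$. Define $\eta>0$ by $\sigma^\eta=\frac12$. For $k\ge0$ and $\sigma^{k+1}<\tau\le\sigma^k$, we then have
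\[ \psi(\tau\beta)\le C_1\psi(\sigma^k\beta)\le C_12^{-k}\psi(\beta)\le2C_1\tau^\eta\psi(\beta). \]
Thus \eqref{index} holds for every $p\in(q,2)$ with $1/p\le1/2+\eta$.\smallskip

\ref{Lc}$\Rightarrow$\ref{Ld}. If $w$ is bounded, then $X=L_q$ up to an equivalent norm, and \ref{Ld} holds. Suppose instead that $q<p<2$ and that \eqref{index} is satisfied. If $t_1,\ldots,t_n\ge0$ have sum $t\le1$, then $\sum\phi(t_i)^p\le C^p\phi(t)^p$ by~\eqref{index}. Let $f_1,\ldots,f_n\in X$ be disjoint, and let $t_i(y)$ be the measure of the set $\{|f_i|^q>y\}$. Then $\norm{f_i}^q=\int_0^\infty\phi(t_i(y))^q\,dy$, and Minkowski's inequality in $\ell_{p/q}$ yields
\[ \Bigl(\sum_i\norm{f_i}^p\Bigr)^{q/p}\le\int_0^\infty\Bigl(\sum_i\phi(t_i(y))^p\Bigr)^{q/p}dy\le C^q\int_0^\infty\phi\Bigl(\sum_it_i(y)\Bigr)^qdy=C^q\Bigl\lVert\sum_if_i\Bigr\rVert^q. \]
So $X$ satisfies a lower $p$-estimate, and it has cotype $2$ by~\ref{F3}.\smallskip

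\ref{Ld}$\Rightarrow$\ref{Le}. Put $r=\min\{q,2\}$ and $s=\max\{q,2\}$. By \ref{F1} and~\ref{F3}, Proposition~\ref{blocks} applies to~$X$. Both $\ell_q$ and $\ell_2$ are isomorphic to complemented subspaces of~$X$, so there are a surjection $P\in\mcb(X,\ell_r)$ and an isomorphic embedding $\iota\colon\ell_s\to X$. The operator $W=\iota I_{r,s}P$ is not compact. For non-compact $T\in\mcb(X)$ and $U$, $V$ as in Proposition~\ref{blocks}, the difference $W-(\iota U)T(VP)$ is compact. Hence $W$ is uniformly universal.
\end{proof}

\section{The Calkin algebra of $L_{p,q}$}\label{S6}

\noindent It remains to specialize Theorem~\ref{Lorentz} to power weights and to count the norms that Lemma~\ref{faithful} provides.

\begin{proof}[Proof of Corollary~{\normalfont\ref{Lpq}}]
Suppose first that $q\le p$. Then $L_{p,q}=\Lambda_q(w)$ for $w(t)=(q/p)t^{q/p-1}$. Both Boyd indices equal~$p$, and $\phi(t)=t^{1/p}$. For $q\ge2$, condition~\ref{Lc} of Theorem~\ref{Lorentz} holds exactly when $p=q$. For $q<2$, it holds exactly when $p<2$. This proves the characterization for $q\le p$.

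Now suppose that $q<p$ and $p>2$. For each $u$ with $\max\{q,2\}\le u<p$, we have $L_{p,q}\subseteq L_u$, so $\rho_{L_u}$ induces an algebra norm on the Calkin algebra by Lemma~\ref{faithful}. Apply Lemma~\ref{test} with $\beta=1$ and $f_N=\one_{[0,1/N]}$. We obtain
\[ C^{-1}N^{-1/u}\le\rho_{L_u}(T_{f_N})\le2CN^{-1/u}\qquad(N\in\N), \]
where the operators $T_{f_N}$ do not depend on~$u$. Distinct values of $u$ therefore give inequivalent norms.

Finally, suppose that $p<q<\infty$. Then $L_{p,q}$ is reflexive, and its dual is isomorphic to $L_{p',q'}$, where the conjugate exponents satisfy $1<q'<p'$. Taking adjoints gives a bicontinuous anti-isomorphism between the Calkin algebras of these two spaces, and this sets up a bijection between their algebra norms which preserves equivalence. Both assertions thus follow from the cases already treated.
\end{proof}

\begin{remark}
Even a logarithmic change of weight can destroy uniqueness. Let $1<q<\infty$ and $\alpha>0$, and take $w(t)$ proportional to $\log^\alpha(e/t)$, so that $\Lambda_q(w)$ is the Zygmund space $L^q\log^\alpha L$. Both Boyd indices equal~$q$, and Theorem~\ref{Lorentz}\ref{Lc} shows that the Calkin algebra has a unique algebra norm if and only if $q<2$. Our results do not cover Lorentz spaces with a trivial Boyd index, other than $L_1$ itself.
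\end{remark}

\begin{thebibliography}{99}
\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach space theory}, Springer, 2006.
\bibitem{AL} M.~Arnott and N.~J.~Laustsen, Uniqueness of algebra norm on quotients of the algebra of bounded operators on a Banach space, arXiv preprint, August 2023.
\bibitem{AT} K.~Astala and H.-O.~Tylli, On the bounded compact approximation property and measures of noncompactness, \emph{J.~Funct.\ Anal.}~\textbf{70} (1987), 388--401.
\bibitem{CF} W.~Cuellar Carrera and V.~Ferenczi, On complex structures and uniqueness of algebra norms in Banach spaces, arXiv:2602.05045.
\bibitem{E} M.~Eidelheit, On isomorphisms of rings of linear operators, \emph{Studia Math.}~\textbf{9} (1940), 97--105.
\bibitem{FJT} T.~Figiel, W.~B.~Johnson and L.~Tzafriri, On Banach lattices and spaces having local unconditional structure, with applications to Lorentz function spaces, \emph{J.~Approx.\ Theory}~\textbf{13} (1975), 395--412.
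\bibitem{BEJ} B.~E.~Johnson, Continuity of homomorphisms of algebras of operators, \emph{J.~London Math.\ Soc.}~\textbf{42} (1967), 537--541.
\bibitem{WBJ} W.~B.~Johnson, A universal non-compact operator, \emph{Colloq.\ Math.}~\textbf{23} (1971), 267--268.
\bibitem{JP} W.~B.~Johnson and N.~C.~Phillips, work on incompressible Banach algebras, as reported in \cite{AL} and~\cite{CF}.
\bibitem{JPS} W.~B.~Johnson, G.~Pisier and G.~Schechtman, Ideals in $L(L_1)$, \emph{Math.\ Ann.}~\textbf{376} (2020), 693--705.
\bibitem{KM} A.~Kami\'nska and L.~Maligranda, Order convexity and concavity of Lorentz spaces $\Lambda_{p,w}$, $0<p<\infty$, \emph{Studia Math.}~\textbf{160} (2004), 267--286.
\bibitem{L} H.~E.~Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, 1974.
\bibitem{LS} A.~Lebow and M.~Schechter, Semigroups of operators and measures of noncompactness, \emph{J.~Funct.\ Anal.}~\textbf{7} (1971), 1--26.
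\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II: Function spaces}, Springer, 1979.
\bibitem{M} M.~J.~Meyer, On a topological property of certain Calkin algebras, \emph{Bull.\ London Math.\ Soc.}~\textbf{24} (1992), 591--598.
\bibitem{N} A.~B.~Nasseri, The Rademacher quotient of $L^1$ embeds into $L^1$ and its weak Calkin algebra is uniformly incompressible, arXiv:2609.26984.
\bibitem{R1} H.~P.~Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J.~Math.}~\textbf{8} (1970), 273--303.
\bibitem{R2} H.~P.~Rosenthal, Convolution by a biased coin, \emph{The Altgeld Book 1975/76}, University of Illinois.
\bibitem{T} H.-O.~Tylli, The essential norm of an operator is not self-dual, \emph{Israel J.~Math.}~\textbf{91} (1995), 93--110.
\bibitem{W} G.~K.~Ware, \emph{Uniqueness of norm properties of Calkin algebras}, PhD thesis, Australian National University, 2014.
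\end{thebibliography}

\end{document}
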